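\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Rt}{\widetilde{\mathbb{R}}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\de}{\partial}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\SWF}{SWF}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\CFK}{CFK}
\DeclareMathOperator{\HFK}{HFK}
\DeclareMathOperator{\Pin}{Pin}

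\begin{document}

\title[Characteristic surfaces and the non-orientable genus]{Characteristic surfaces and\\the non-orientable slice genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By blowing up the membranes of a characteristic surface $F$, orientable or not, in a closed simply connected $4$-manifold $X$, we prove that
$e(F)+2\chi(F)\le\sigma(X)+8b^+(X)+4$.
The coefficient of $\chi(F)$ is optimal for every $X$, and we find the optimal constant whenever $b^+(X)\le 8$.
This determines the minimal genus of all primitive classes in a stabilised indefinite $4$-manifold up to a bounded error, and in $2\CP\#2\CPb$ exactly.
It also bounds the non-orientable slice genus of knots.
To compare with the bound of Golla and Marengon we compute their stable invariant $\omega$, answering their two questions about it.
\end{abstract}

\maketitle

\section{Introduction}

For a closed connected surface $F$, smoothly embedded in an oriented $4$-manifold $X$, an old problem is to bound the normal Euler number $e(F)$ in terms of the genus $h(F)=2-\chi(F)$.
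For $X=S^4$, Whitney conjectured and Massey~\cite{Massey} proved that $|e(F)|\le 2h(F)$.
Inequalities of this kind also drive the study of the non-orientable slice genus $\gamma_4(K)$ of a knot, the least first Betti number of a smooth non-orientable surface in $B^4$ with boundary $K$.
The bounds of Batson~\cite{Batson} and of Golla and Marengon~\cite{GM} come from closing up such a surface in a negative definite trace of $K$.

Suppose that $X$ is closed and simply connected. If $[F]=0$ in $H_2(X;\Z/2)$, the branched cover argument of Massey and Rokhlin~\cite{Massey,Rokhlin} gives
\begin{equation}\label{e:massey}
e(F)\le 2h(F)+4b^+(X).
\end{equation}
For an arbitrary class there is no bound, since $S^2\times S^2$ contains spheres of every even square.
The other distinguished case is that of \emph{characteristic} surfaces, those dual to $w_2(X)$.
For these, Levine, Ruberman, and Strle~\cite{LRS} used correction terms to show that
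\begin{equation}\label{e:LRS}
e(F)-\sigma(X)\le 2h(F)\qquad\text{if } b^+(X)=0.
\end{equation}
For general $X$ the standard approach is to surger $F$ to a sphere and apply Furuta's $10/8$ theorem~\cite{Furuta}; see~\cite{Yasuhara} and~\cite[Section 10]{LRS}.
Each surgery raises $b^+$, and the resulting coefficient of $h(F)$ is at least $4$.

Our main result is that the coefficient of Whitney and Massey is the correct one in every simply connected $4$-manifold. Set
\[
c(b)=\begin{cases}4b+4\lfloor b/3\rfloor& 0\le b\le 8,\\ 8b& b\ge 9.\end{cases}
\]

\begin{theorem}\label{t:main}
Let $X$ be a closed, oriented, simply connected, smooth $4$-manifold, and let $F\subset X$ be a closed, connected, characteristic surface, orientable or not. Then
\begin{equation}\label{e:main}
e(F)-\sigma(X)\le 2h(F)+c(b^+(X)).
\end{equation}
\end{theorem}

The coefficient $2$ cannot be lowered for any $X$, and the constant $c(b)$ is optimal for every $b\le8$ (see Remark~\ref{r:sharp}).
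For instance, in a homotopy K3 surface the theorem improves~\eqref{e:massey} to $e(F)\le 2h(F)$, the same bound as in $S^4$.

The theorem has consequences for the minimal genus function $g_X$ on $H_2(X;\Z)$, defined using orientable surfaces; see~\cite{StSz,MMRS} for its current status.
For a characteristic class $\xi$ the $10/8$ theorem gives $g_X(\xi)\ge|\xi^2|/8-O(1)$, and~\eqref{e:main} doubles the leading term.
In $2\CP$, for example, we get $g_X(a,b)\ge(a^2+b^2-10)/4$ for $a,b$ odd.
After one stabilisation, Wall~\cite{Wall2} showed that primitive classes which are not characteristic are represented by spheres. We can now treat the remaining primitive classes.

\begin{theorem}\label{t:genus}
Let $X=X_0\#(S^2\times S^2)$, where $X_0$ is closed, simply connected, and indefinite.
Let $\xi\in H_2(X;\Z)$ be primitive and characteristic, and write $\xi^2=\sigma(X)+8j$.
\begin{enumerate}
\item $g_X(\xi)=2|j|+O(1)$, where the error is bounded in terms of $X$ only.
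\item If $X=2\CP\#n\CPb$ with $n\ge2$, then $g_X(\xi)=j$ for $j=0,1$, and $g_X(\xi)=2j-2$ for $j\ge2$.
\end{enumerate}
For $n=2$, part (2) holds for every $j$, with $|j|$ in place of $j$.
\end{theorem}

Theorem~\ref{t:main} also bounds $\gamma_4(K)$ whenever a trace of $K$ carries $w_2$ of a closed $4$-manifold, definite or not (see Corollary~\ref{c:knots}).
We compare this with the bounds
\begin{equation}\label{e:old}
\gamma_4(K)\ge\frac{\sigma(K)}2-\omega(K),\qquad\gamma_4(K)\ge\left|\frac{\sigma(K)}2-\Upsilon_K(1)\right|
\end{equation}
of Golla and Marengon~\cite{GM} and of Ozsv\'ath, Stipsicz, and Szab\'o~\cite{OSSun}.
Here $\omega(K)=\lim_n\varphi(nK)/n$, where $\varphi(K)=\min_{m\ge0}\{m+2V_m(\overline K)\}$.
Golla and Marengon asked whether $\omega$ takes every non-negative rational value, and whether it can be irrational.

\begin{theorem}\label{t:omega}
For every knot $K$ we have $\omega(K)=\max_{0\le t\le 2}\Upsilon_K(t)$. The image of $\omega$ is $\Q_{\ge0}$.
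\end{theorem}

The proof of Theorem~\ref{t:main} starts, as in~\cite{Yasuhara,LRS}, from discs bounded by the cores of the crosscaps of $F$.
We blow up their intersections instead of performing surgery. This does not change $b^+$, and it places $F$ inside the trace of an alternating knot.
The Floer spectrum of the boundary of this trace is highly connected, which lets us apply the homotopy theory behind the $10/8$ theorem.

\subsubsection*{Organisation of the paper}
Section~\ref{s:background} collects the results from gauge theory that we quote.
Section~\ref{s:construction} carries out the blow-ups, and Section~\ref{s:bound} proves Theorem~\ref{t:main}.
Theorem~\ref{t:genus} is deduced in Section~\ref{s:genus}.
In Section~\ref{s:comparison} we turn to knots and prove Theorem~\ref{t:omega}.
Section~\ref{s:example} gives knots for which our bound is nearly sharp while those in~\eqref{e:old} say nothing.

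\section{A little Floer homotopy goes a long way}\label{s:background}

Let $G=\Pin(2)=S^1\cup jS^1\subset\HH$. It acts on $\HH$ by multiplication, and on the line $\Rt$ through the sign representation of $G/S^1$.
We write $S^{a\Rt+w\HH}$ for the one-point compactification of $\Rt^a\oplus\HH^w$.
The group $G$ acts freely on the complement of $S^{a\Rt}$ in this sphere. Since $\dim G=1$, we have the following.

\begin{remark}\label{r:cells}
The sphere $S^{a\Rt+w\HH}$ is obtained from $S^{a\Rt}$ by attaching free cells $G\times D^k$ with $k\le a+4w-1$.
\end{remark}

\begin{definition}
Let $p\ge1$ and $q\ge0$. A \emph{Furuta--Mahowald class of level $(p,q)$} is a pointed $G$-map
\[
S^{a\Rt+(w+p)\HH}\longrightarrow S^{(a+q)\Rt+w\HH},
\]
for some $a,w\ge0$, whose restriction to $S^{a\Rt}$ is $G$-homotopic to the inclusion.
\end{definition}

By Remark~\ref{r:cells} and the connectivity of the target, the restriction to $S^{a\Rt+w\HH}$ is then also $G$-homotopic to the inclusion. So this agrees with the definition in~\cite{HLSX}.
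That paper determines all the levels that occur; we need only the following.

\begin{theorem}[\cite{Furuta,HLSX}]\label{t:FM}
If a Furuta--Mahowald class of level $(p,q)$ exists, then $q\ge2p+1$. If moreover $p\le3$, then $q\ge3p$.
\end{theorem}

To a rational homology sphere $Y$ with a spin structure $\ft$, Manolescu~\cite{Man16} associates a $G$-spectrum $\SWF(Y,\ft)$.
It is a finite $G$-CW complex, formally desuspended by a multiple of $\Rt$ and a rational multiple of $\HH$.
The relative Bauer--Furuta invariant of a spin cobordism from $Y$ to $S^3$ has the following form.

\begin{theorem}[{\cite[Section 3.6]{Man16}, \cite{Man14}}]\label{t:BF}
Let $Z$ be a compact connected spin $4$-manifold with $b_1(Z)=0$, whose boundary is the spin rational homology sphere $(-Y,\ft)$.
For some integers $a,w\ge0$ there are a finite pointed $G$-CW complex $I$, representing $\Sigma^{a\Rt+(w-\sigma(Z)/16)\HH}\SWF(Y,\ft)$, and pointed $G$-maps
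\[
S^{a\Rt}\xrightarrow{\ \iota\ }I\xrightarrow{\ f\ }S^{(a+b^+(Z))\Rt+w\HH}
\]
whose composite is $G$-homotopic to the inclusion.
\end{theorem}

After suspending twice more by $\Rt$, we may assume that $I$ is simply connected.
The Borel homology of the Floer spectrum can be computed in Heegaard Floer theory.

\begin{theorem}\label{t:iso}
There is an isomorphism $\widetilde H^{S^1}_*(\SWF(Y,\ft);\Z)\cong\HF^+_*(Y,\ft;\Z)$ of absolutely graded groups.
\end{theorem}

Lidman and Manolescu~\cite{LM} identify the left-hand side with monopole Floer homology, with its absolute grading.
Kutluhan, Lee, and Taubes~\cite{KLT} identify the latter with $\HF^+$ over $\Z$, up to an overall shift.
The shift can be read off with $\Z/2$ coefficients, where it vanishes by~\cite{CGH,Taubes} and~\cite{CG,HR,Ramos}.

Finally, we need two results of Ozsv\'ath and Szab\'o, both with integer coefficients. Our sign convention is $\sigma(T_{2,3})=-2$.

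\begin{theorem}[{\cite[Section 4]{OSknots}, \cite[Theorem 1.3]{OSalt}}]\label{t:OS}
Let $K\subset S^3$ be a knot, and let $C=\CFK^\infty(K)$.
\begin{enumerate}
\item For all sufficiently large odd $N$, if $\ft$ is the spin structure of $S^3_{-N}(K)$, then
\[
\HF^+_{k+(1-N)/4}(S^3_{-N}(K),\ft)\cong H_k(C\{i\ge0\text{ and }j\ge0\}).
\]
\item If $K$ is alternating, then $\widehat{\HFK}(K,s)$ is supported in degree $s+\sigma(K)/2$.
\end{enumerate}
\end{theorem}

\section{Set-up and construction}\label{s:construction}

By a \emph{pair} we mean $(X,F)$ as in Theorem~\ref{t:main}. Its \emph{defect} is
\[
\Delta(X,F)=e(F)-\sigma(X)-2h(F).
\]
The defect is additive under connected sum of pairs. It is always a multiple of $4$: by Guillou and Marin~\cite{GuMa}, $\sigma(X)-e(F)$ is congruent modulo $16$ to twice a Brown invariant, which has the parity of $h(F)$.
We will use two pairs as summands. The pair $(S^4,\RP)$ with $e=2$ has defect $0$, and the pair formed by $\CP$ and a smooth cubic has defect $9-1-4=4$.

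We \emph{blow up a pair} at a point $x\in X$ as follows. Let $X'=X\#\CPb$ be the blow-up at $x$, with exceptional sphere $E$.
If $x\in F$, let $F'$ be the proper transform of $F$. If $x\notin F$, let $F'$ be obtained by tubing $F$ to $E$ along an arc.
In both cases $F'\cong F$ and $[F']=[F]+[E]$ modulo $2$, so $F'$ is characteristic.
Both $e$ and $\sigma$ drop by one. Hence \emph{blowing up a pair changes neither $\Delta$ nor $b^+$}.

\begin{lemma}\label{l:membranes}
Let $(X,F)$ be a pair with $F$ non-orientable, and let $c_1,\dots,c_h$ be disjoint cores of its $h=h(F)$ crosscaps.
After finitely many blow-ups of the pair, there are disjoint embedded discs $D_1,\dots,D_h$ such that $D_i\cap F=\de D_i=c_i$ and $TD_i\cap TF=Tc_i$ along $c_i$.
\end{lemma}

\begin{proof}
The normal bundle of $F$ has rank two, so it has a nowhere vanishing section over $c_i$.
Push $c_i$ off $F$ along this section. As $X$ is simply connected, the resulting collar extends to an immersed disc $D_i$.
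In general position, the discs have finitely many transverse double points, and their interiors meet $F$ transversely in finitely many other points.

Each of these points has an oriented chart to $\mathbb C^2$ taking the two sheets to the axes.
If we blow up in this chart, the proper transforms of the sheets are disjoint, and each meets $E$ transversely in one point.

First blow up the pair at each double point of the discs, choosing the arc from $F$ to $E$ to miss the discs.
This removes the double point and creates two transverse intersections between the discs and the new surface.
The discs are now embedded and disjoint.
Then blow up the pair at each point where the interior of a disc meets the surface. This removes that point and creates no others.
\end{proof}

For a surface $F_0\subset B^4$ bounded by a knot $K$, we compute $e(F_0)$ relative to the Seifert framing.
Closing up $F_0$ with the core of an $n$-framed $2$-handle then gives a surface of Euler number $e(F_0)+n$.
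Gordon and Litherland~\cite{GL} proved that
\begin{equation}\label{e:GL}
|e(F_0)-2\sigma(K)|\le 2b_1(F_0).
\end{equation}

\begin{proposition}\label{p:trace}
For every pair $(X,F)$ there is an alternating knot $K$ with the following property.
For all sufficiently large $N$ there is a compact connected spin $4$-manifold $Z$ with $\de Z=-S^3_{-N}(K)$, $b_1(Z)=0$, $b^+(Z)=b^+(X)$, and
\[
1-N+2\sigma(K)-\sigma(Z)\ge\Delta(X,F).
\]
\end{proposition}

\begin{proof}
After a connected sum with $(S^4,\RP)$ we may assume that $F$ is non-orientable.
After blowing up, we may assume that there are discs as in Lemma~\ref{l:membranes}. Neither step changes $\Delta$ or $b^+$.

Extend $D_i$ slightly past $c_i$ to a disc $D_i^+$, and let $B_i\cong D_i^+\times D^2$ be a thin tubular neighbourhood.
Since $D_i^+$ meets $F$ cleanly along $c_i$, we can choose the product structure so that
\[
F\cap B_i=\{(z,u): z\in c_i,\ u\in\ell_z\},
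\]
where $\ell_z$ is a diameter of $D^2$ depending on $z$.
As $z$ goes around the one-sided curve $c_i$, the diameter makes an odd number $m_i$ of half-turns.
So $F\cap B_i$ is a M\"obius band, whose boundary is the $(2,m_i)$ curve on the standard torus $c_i\times\de D^2\subset\de B_i$.

The surface $F\setminus\bigcup B_i$ is a sphere with $h$ holes. Choose $h-1$ disjoint arcs in it that cut it into a disc.
Let $B$ be the union of the $B_i$ with thin neighbourhoods of these arcs.
Then $B$ is a ball, and $(B,F\cap B)$ is the boundary connected sum of the pairs $(B_i,F\cap B_i)$.
Thus $F_0=F\cap B$ has $b_1(F_0)=h$, and its boundary is a connected sum $K$ of torus knots $T_{2,\pm m_i}$, which is alternating.

The rest of $F$ is a disc $D$. The union $T$ of $B$ and a tubular neighbourhood of $D$ is the trace of $n$-surgery on $K$, where $n=e(F)-e(F_0)$.
Blowing up the pair at an interior point of $D$ lowers $n$ by one and does not affect $K$.
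So we can arrange that $n=-N$ for any sufficiently large $N>0$. We keep the name $(X,F)$ for the resulting pair.

Let $Z=X\setminus\operatorname{int}T$. It is spin, because $w_2(X)$ is dual to $F\subset T$.
The trace $T$ is negative definite of rank one and its boundary is a rational homology sphere.
Therefore $b_1(Z)=0$, $b^+(Z)=b^+(X)$, and $\sigma(Z)=\sigma(X)+1$. Finally, by~\eqref{e:GL},
\[
\Delta(X,F)=e(F_0)-N-\sigma(X)-2h\le2\sigma(K)-N-\sigma(Z)+1.\qedhere
\]
\end{proof}

\section{A bound for characteristic surfaces}\label{s:bound}

We have no control over the integers $m_i$ or $N$. What we use about $K$ is that the Floer homology of its large negative surgeries vanishes in low degrees.

\begin{lemma}\label{l:vanishing}
If $K$ is alternating and $N$ is odd and sufficiently large, then $\HF^+(S^3_{-N}(K),\ft;\Z)$ vanishes in all degrees less than $(1-N)/4+\sigma(K)/2$.
\end{lemma}

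\begin{proof}
Filter $C\{i\ge0\text{ and }j\ge0\}$ by $i+j$.
The associated graded complex is a sum over the points $(i,j)$ with $i,j\ge0$, and the summand at $(i,j)$ has homology $\widehat{\HFK}(K,j-i)$ shifted up by $2i$.
By Theorem~\ref{t:OS}(2), this lies in degree $i+j+\sigma(K)/2\ge\sigma(K)/2$.
The filtration is exhaustive and bounded below, so the homology vanishes in degrees less than $\sigma(K)/2$. Now apply Theorem~\ref{t:OS}(1).
\end{proof}

\begin{lemma}\label{l:extension}
Let $Z$ and $(Y,\ft)$ be as in Theorem~\ref{t:BF}, and suppose that $\HF^+(Y,\ft;\Z)$ vanishes in all degrees less than $m$.
If $p\ge1$ is an integer with $4p-1\le m-\sigma(Z)/4$, then there is a Furuta--Mahowald class of level $(p,b^+(Z))$.
\end{lemma}

\begin{proof}
Take $I$, $\iota$, and $f$ from Theorem~\ref{t:BF}, with $I$ simply connected.
By Theorem~\ref{t:iso} and the Thom isomorphism, $\widetilde H^{S^1}_k(I;\Z)=0$ for $k<m-\sigma(Z)/4+a+4w$. In particular this holds for
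\begin{equation}\label{e:range}
k\le a+4(w+p)-2.
\end{equation}
In the Serre spectral sequence of the Borel construction, the lowest non-zero group $\widetilde H_k(I;\Z)$ survives.
So $\widetilde H_k(I;\Z)$ vanishes in the range~\eqref{e:range}, and by the Hurewicz theorem so does $\pi_k(I)$.

By Remark~\ref{r:cells}, the sphere $S^{a\Rt+(w+p)\HH}$ is obtained from $S^{a\Rt}$ by attaching cells $G\times D^k$ with $k\le a+4(w+p)-1$.
A $G$-map to $I$ extends over such a cell as soon as its restriction to $\{1\}\times S^{k-1}$ is null-homotopic.
This is always the case, since $k-1$ lies in the range~\eqref{e:range}.
Hence $\iota$ extends to a $G$-map $S^{a\Rt+(w+p)\HH}\to I$. Its composite with $f$ is the required class.
\end{proof}

\begin{proposition}\label{p:FM}
If $(X,F)$ is a pair and $p\ge1$ is an integer with $\Delta(X,F)\ge16p-4$, then there is a Furuta--Mahowald class of level $(p,b^+(X))$.
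\end{proposition}

\begin{proof}
Take $K$ and $Z$ from Proposition~\ref{p:trace}, with $N$ odd and large. The spin structure of $Z$ restricts to the only spin structure of $S^3_{-N}(K)$.
By Lemma~\ref{l:vanishing}, the Floer homology vanishes below $m=(1-N)/4+\sigma(K)/2$. Moreover
\[
m-\frac{\sigma(Z)}4=\frac{1-N+2\sigma(K)-\sigma(Z)}4\ge\frac{\Delta(X,F)}4\ge4p-1,
\]
so Lemma~\ref{l:extension} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Write $\Delta=\Delta(X,F)$ and $b=b^+(X)$. We must show that $\Delta\le c(b)$.

Suppose first that $b\le8$, and write $b=3k+r$ with $0\le k,r\le2$.
Take the connected sum of $(X,F)$ with $2-r$ copies of the cubic in $\CP$. The new pair has $b^+=3k+2$ and defect $\Delta+4(2-r)$.
By Theorem~\ref{t:FM} there is no class of level $(k+1,3k+2)$, so Proposition~\ref{p:FM} gives
\[
\Delta+4(2-r)<16(k+1)-4.
\]
Both sides are multiples of $4$. Hence $\Delta\le16k+4r=c(b)$.

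Now suppose that $b\ge9$, and set $p=\lceil b/2\rceil$. Since $b<2p+1$, there is no class of level $(p,b)$.
Therefore $\Delta<16p-4$, and so $\Delta\le16p-8\le8b$.
\end{proof}

\begin{remark}\label{r:sharp}
A connected sum with $(S^4,\RP)$ increases $h$ by $1$ and $e$ by $2$. So the coefficient of $h$ in~\eqref{e:main} cannot be lowered, whatever $X$ is.

Given $b=3k+r$ with $0\le r\le2$, take the connected sum of $k$ copies of K3, each with an unknotted sphere, and $r$ copies of the cubic in $\CP$.
This pair has $b^+=b$ and defect $16k+4r=4b+4\lfloor b/3\rfloor$.
Thus equality holds in~\eqref{e:main} for each $b\le8$, and for surfaces of arbitrarily large genus.

We do not obtain the optimal constant for $b\ge9$. For an unknotted sphere in a spin manifold the defect is $-\sigma(X)$, so that problem contains the $11/8$ conjecture.
\end{remark}

\section{The minimal genus function}\label{s:genus}

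For an orientable surface of genus $g$ in the class $\xi$ we have $h=2g$ and $e=\xi^2$.
If $\xi$ is characteristic and $\xi^2=\sigma(X)+8j$, then Theorem~\ref{t:main}, applied to both orientations of $X$, gives
\begin{equation}\label{e:orientable}
g_X(\xi)\ge2j-\tfrac14c(b^+(X)),\qquad g_X(\xi)\ge-2j-\tfrac14c(b^-(X)).
\end{equation}

The matching upper bounds come from two theorems of Wall, which apply to $X$ as in Theorem~\ref{t:genus}.
The isometry group of $H_2(X;\Z)$ is transitive on primitive characteristic classes of a given square~\cite{Wall1}, and every isometry is induced by a diffeomorphism~\cite{Wall2}.
So $g_X(\xi)$ depends only on $j$, and it suffices to construct one surface for each $j$.

\begin{proof}[Proof of Theorem~\ref{t:genus}]
For $j\ne0$, let $S_j\subset S^2\times S^2$ be obtained by resolving the $4|j|$ intersections between two horizontal and $2|j|$ vertical spheres, oriented to represent the class $(2,2j)$.
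It is a connected surface of genus $2|j|-1$ and square $8j$, and its class is even.

(1) In an even unimodular lattice, characteristic classes are divisible by $2$. Since $\xi$ is primitive, the form of $X_0$ is odd; being indefinite, it is diagonal.
The class $\xi_0=(1,\dots,1)\in H_2(X_0;\Z)$ is primitive and characteristic, of square $\sigma(X)$. Let $g_0$ be its minimal genus.
For $j\ne0$, the class $\xi_0+[S_j]$ is primitive and characteristic in $X$, of square $\sigma(X)+8j$.
Hence $g_X(\xi)\le g_0+2|j|$ for all $j$. Together with~\eqref{e:orientable}, this proves (1).

(2) Here we take $X_0=\CP\#(n-1)\CPb$.
The class $\xi_0$ is represented by a sphere, which settles $j=0$.
The primitive characteristic class $\xi_1=(3,1,\dots,1)$ has square $\sigma(X)+8$ and is represented by a torus.
It is not represented by a sphere, by Kervaire and Milnor~\cite{KM}. This settles $j=1$.
For $j\ge2$, the class $\xi_1+[S_{j-1}]$ has square $\sigma(X)+8j$ and a representative of genus $1+(2j-3)=2j-2$.
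Since $c(2)=8$, this is minimal by~\eqref{e:orientable}.

Finally, when $n=2$ the manifold has an orientation-reversing diffeomorphism, which exchanges $j$ and $-j$.
\end{proof}

\section{Comparison with other bounds}\label{s:comparison}

We first translate Theorem~\ref{t:main} into a statement about knots.

\begin{corollary}\label{c:knots}
Suppose that the trace of $n$-surgery on $K$ embeds, preserving orientation, in a closed simply connected $4$-manifold $X$, and that a generator of its second homology is characteristic in $X$. Then
\[
\gamma_4(K)\ge\frac{\sigma(K)}2+\frac{n-\sigma(X)-c(b^+(X))}4.
\]
\end{corollary}

\begin{proof}
Let $F_0\subset B^4$ be a non-orientable surface bounded by $K$, with $b_1(F_0)=h$.
Together with the core of the $2$-handle it forms a characteristic surface $F\subset X$ with $h(F)=h$.
By~\eqref{e:GL}, $e(F)=e(F_0)+n\ge2\sigma(K)-2h+n$. Substitute this in~\eqref{e:main}.
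\end{proof}

To compare this with~\eqref{e:old} we need to know $\omega$. We now use $\Z/2$ coefficients.
Let $J$ be a knot. Call a cycle in $\CFK^\infty(J)$ \emph{generating} if it represents the non-zero homology class in degree $0$.
The \emph{support} of a chain is the set of filtration levels $(i,j)$ of the basis elements that occur in it.
The invariant $V_m(J)$ is the least integer $v$ such that some generating cycle is supported in $\{i\le v,\ j\le v+m\}$.
For $t\in[0,2]$ put
\[
\ell_t(i,j)=\Big(1-\frac t2\Big)i+\frac t2j,\qquad\mu(t)=\min_z\ \max_{\operatorname{supp}z}\ell_t,
\]
where $z$ ranges over the finitely many generating cycles. Then $\Upsilon_J=-2\mu$; see~\cite{Livingston}.

The first inequality below is well known. For L-space knots, Borodzik and Hedden~\cite{BH} showed that $\Upsilon$ and the $V_m$ are related by a Legendre transform.
The second inequality says that such a relation holds for the multiples of an arbitrary knot, with bounded error.

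\begin{proposition}\label{p:legendre}
For every knot $J$ there is a constant $A$ such that, for all $n\ge1$ and $m\ge0$,
\[
0\le2V_m(nJ)-\max_{0\le t\le2}\{-n\Upsilon_J(t)-tm\}\le A.
\]
\end{proposition}

\begin{proof}
On $\{i\le v,\ j\le v+m\}$ we have $\ell_t\le v+tm/2$. Together with the additivity of $\Upsilon$, this gives the first inequality.

The function $\mu$ is the minimum of finitely many piecewise linear functions.
So there are $0=t_0<\dots<t_r=2$ and generating cycles $z_1,\dots,z_r$ such that $z_k$ realises the minimum on all of $[t_{k-1},t_k]$.
For $1\le k<r$ choose $w_k$ with $\de w_k=z_k+z_{k+1}$. Choose $A_0\ge0$ such that $\ell_{t_k}\le\mu(t_k)+A_0$ on the support of each $w_k$.

In $\CFK^\infty(nJ)\simeq\CFK^\infty(J)^{\otimes n}$ consider
\[
Z_k=z_k^{\otimes n},\qquad W_k=\sum_{s=0}^{n-1}z_k^{\otimes s}\otimes w_k\otimes z_{k+1}^{\otimes(n-1-s)}.
\]
Each $Z_k$ is a generating cycle, and $\de W_k=Z_k+Z_{k+1}$ because the sum telescopes.
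Let $v$ be the least integer with $v\ge A_0+\max_t\{n\mu(t)-tm/2\}$, and consider the subcomplexes
\[
L=\{i\le v\},\qquad L'=\{j\le v+m\}.
\]
Taking $t=0$ and $t=2$, we see that $Z_1\in L$ and $Z_r\in L'$.

Both $z_k$ and $z_{k+1}$ realise $\mu(t_k)$. So on the support of $W_k$ we have
\[
\ell_{t_k}\le n\mu(t_k)+A_0\le\ell_{t_k}(v,v+m).
\]
Thus no point of this support has both $i>v$ and $j>v+m$, and we can write $W_k=W_k'+W_k''$ with $W'_k\in L$ and $W''_k\in L'$.
The generating cycle
\[
Z_1+\de\sum_kW_k'=Z_r+\de\sum_kW_k''
\]
lies in $L$ by the first expression and in $L'$ by the second. Hence $V_m(nJ)\le v$, and we can take $A=2A_0+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:omega}]
We use the following properties from~\cite{OSSups}: $\Upsilon_{\overline K}=-\Upsilon_K$; $\Upsilon_K(2-t)=\Upsilon_K(t)$; and $\Upsilon_K$ is piecewise linear, with rational breakpoints and rational values at them.
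So $M=\max\Upsilon_K$ is rational and is attained at some $t\le1$.

Apply Proposition~\ref{p:legendre} to $J=\overline K$. For this value of $t$ and every $m\ge0$, it gives
\[
m+2V_m(n\overline K)\ge nM+(1-t)m\ge nM.
\]
For $m=0$ it gives $2V_0(n\overline K)\le nM+A$. Therefore $nM\le\varphi(nK)\le nM+A$, and $\omega(K)=M$. Note that $M\ge\Upsilon_K(0)=0$.

It remains to realise every positive rational number. For $n\ge2$ let
\[
K_n=\Big(\tbinom n2-1\Big)T_{2,3}\ \#\ \overline{T_{n,n+1}}.
\]
By~\cite[Proposition 6.3]{OSSups},
\begin{equation}\label{e:torus}
\Upsilon_{T_{n,n+1}}(t)=-i(i+1)-\tfrac12n(n-1-2i)t\qquad\text{for }t\in\big[\tfrac{2i}n,\tfrac{2i+2}n\big].
\end{equation}
So $\Upsilon_{K_n}$ has slope $1-ni$ on the part of this interval that lies in $[0,1]$. Its maximum is thus $2/n$, attained at $t=2/n$.
It follows that $\omega(aK_{2b})=a/b$ for all positive integers $a$ and $b$.
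\end{proof}

\begin{remark}\label{r:dominated}
In particular $\omega(K)\ge\Upsilon_K(1)$, so the first bound in~\eqref{e:old} is never stronger than the second.
For $K=T_{2,3}\#\overline{T_{5,6}}$, formula~\eqref{e:torus} gives a maximum of $26/5$ at $t=4/5$, which is the value of $\omega(K)$ computed in~\cite{GM}.
\end{remark}

\section{An example}\label{s:example}

\begin{proposition}
Let $K=T_{2k,2k+1}\#T_{2l,2l+1}$, with $k,l\ge1$. Then
\[
k+l-2\le\gamma_4(K)\le k+l,
\]
while the right-hand sides in~\eqref{e:old} are at most $0$ for both $K$ and $\overline K$.
\end{proposition}

For a single summand, the corresponding lower bound $k-1$ follows from the involutive techniques of Binns, Kang, Simone, and Tru\"ol~\cite{BKST}.

\begin{proof}
Batson's pinch moves~\cite{Batson} unknot $T_{2k,2k+1}$ in $k$ steps, which gives the upper bound.
We have $\sigma(T_{2k,2k+1})=-2k^2$, and $\Upsilon_{T_{2k,2k+1}}(1)=-k^2$ by~\eqref{e:torus}.
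So the second bound in~\eqref{e:old} vanishes, and Remark~\ref{r:dominated} takes care of the first.

The curve $y^{2k}z=x^{2k+1}$ in $\CP$ is a sphere with one singular point, whose link is $T_{2k,2k+1}$.
Its regular neighbourhood is the trace of $(2k+1)^2$-surgery on that knot.
Taking connected sums, we embed the trace of $K$ with framing $(2k+1)^2+(2l+1)^2$ in $2\CP$. It carries the characteristic class $(2k+1,2l+1)$.
Corollary~\ref{c:knots} now gives
\[
\gamma_4(K)\ge-k^2-l^2+\frac{(2k+1)^2+(2l+1)^2-2-8}4=k+l-2.\qedhere
\]
\end{proof}

The bounds~\eqref{e:massey} and~\eqref{e:main} cover two mod $2$ classes. The spheres of unbounded square that rule out a bound in the other classes live in indefinite manifolds, which suggests the following.

\begin{question}
Let $X$ be closed, simply connected, and positive definite. Is $e(F)-2h(F)$ bounded above over all connected surfaces $F\subset X$, in every mod $2$ class?
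\end{question}

\begin{thebibliography}{99}

\bibitem{Batson} J.~Batson, \emph{Nonorientable slice genus can be arbitrarily large}, Math. Res. Lett. \textbf{21} (2014), 423--436.

\bibitem{BKST} F.~Binns, S.~Kang, J.~Simone, and P.~Tru\"ol, \emph{On the nonorientable four-ball genus of torus knots}, Algebr. Geom. Topol. \textbf{25} (2025), 2209--2251.

\bibitem{BH} M.~Borodzik and M.~Hedden, \emph{The $\Upsilon$ function of L-space knots is a Legendre transform}, Math. Proc. Cambridge Philos. Soc. \textbf{164} (2018).

\bibitem{CGH} V.~Colin, P.~Ghiggini, and K.~Honda, \emph{The equivalence of Heegaard Floer homology and embedded contact homology}, I--III, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{139} (2024).

\bibitem{CG} D.~Cristofaro-Gardiner, \emph{The absolute gradings on embedded contact homology and Seiberg--Witten Floer cohomology}, Algebr. Geom. Topol. \textbf{13} (2013).

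\bibitem{Furuta} M.~Furuta, \emph{Monopole equation and the $11/8$-conjecture}, Math. Res. Lett. \textbf{8} (2001), 279--291.

\bibitem{GM} M.~Golla and M.~Marengon, \emph{Correction terms and the nonorientable slice genus}, Michigan Math. J. \textbf{67} (2018).

\bibitem{GL} C.~McA.~Gordon and R.~A.~Litherland, \emph{On the signature of a link}, Invent. Math. \textbf{47} (1978), 53--69.

\bibitem{GuMa} L.~Guillou and A.~Marin, \emph{Une extension d'un th\'eor\`eme de Rohlin sur la signature}, C. R. Acad. Sci. Paris \textbf{285} (1977).

\bibitem{HLSX} M.~J.~Hopkins, J.~Lin, X.~D.~Shi, and Z.~Xu, \emph{Intersection forms of spin $4$-manifolds and the $\Pin(2)$-equivariant Mahowald invariant}, Comm. Amer. Math. Soc. \textbf{2} (2022).

\bibitem{HR} Y.~Huang and V.~G.~B.~Ramos, \emph{An absolute grading on Heegaard Floer homology by homotopy classes of oriented $2$-plane fields}, J. Symplectic Geom. \textbf{15} (2017).

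\bibitem{KM} M.~Kervaire and J.~Milnor, \emph{On $2$-spheres in $4$-manifolds}, Proc. Nat. Acad. Sci. U.S.A. \textbf{47} (1961), 1651--1657.

\bibitem{KLT} \c{C}.~Kutluhan, Y.-J.~Lee, and C.~H.~Taubes, \emph{$HF=HM$}, I--V, Geom. Topol. \textbf{24} (2020).

\bibitem{LRS} A.~S.~Levine, D.~Ruberman, and S.~Strle, \emph{Nonorientable surfaces in homology cobordisms}, with an appendix by I.~M.~Gessel, Geom. Topol. \textbf{19} (2015), 439--494.

\bibitem{LM} T.~Lidman and C.~Manolescu, \emph{The equivalence of two Seiberg--Witten Floer homologies}, Ast\'erisque \textbf{399} (2018).

\bibitem{Livingston} C.~Livingston, \emph{Notes on the knot concordance invariant Upsilon}, Algebr. Geom. Topol. \textbf{17} (2017), 111--130.

\bibitem{Man14} C.~Manolescu, \emph{On the intersection forms of spin four-manifolds with boundary}, Math. Ann. \textbf{359} (2014), 695--728.

\bibitem{Man16} C.~Manolescu, \emph{$\Pin(2)$-equivariant Seiberg--Witten Floer homology and the triangulation conjecture}, J. Amer. Math. Soc. \textbf{29} (2016), 147--176.

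\bibitem{MMRS} M.~Marengon, A.~N.~Miller, A.~Ray, and A.~I.~Stipsicz, \emph{A note on surfaces in $\CP$ and $\CP\#\CP$}, arXiv:2210.12486.

\bibitem{Massey} W.~S.~Massey, \emph{Proof of a conjecture of Whitney}, Pacific J. Math. \textbf{31} (1969), 143--156.

\bibitem{OSSups} P.~Ozsv\'ath, A.~Stipsicz, and Z.~Szab\'o, \emph{Concordance homomorphisms from knot Floer homology}, Adv. Math. \textbf{315} (2017), 366--426.

\bibitem{OSSun} P.~Ozsv\'ath, A.~Stipsicz, and Z.~Szab\'o, \emph{Unoriented knot Floer homology and the unoriented four-ball genus}, Int. Math. Res. Not. (2017).

\bibitem{OSalt} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Heegaard Floer homology and alternating knots}, Geom. Topol. \textbf{7} (2003), 225--254.

\bibitem{OSknots} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004), 58--116.

\bibitem{Ramos} V.~G.~B.~Ramos, \emph{Absolute gradings on ECH and Heegaard Floer homology}, Quantum Topol. \textbf{9} (2018).

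\bibitem{Rokhlin} V.~A.~Rokhlin, \emph{Two-dimensional submanifolds of four-dimensional manifolds}, Funct. Anal. Appl. \textbf{5} (1971), 39--48.

\bibitem{StSz} A.~I.~Stipsicz and Z.~Szab\'o, \emph{On the minimal genus problem in four-manifolds}, arXiv:2307.04202.

\bibitem{Taubes} C.~H.~Taubes, \emph{Embedded contact homology and Seiberg--Witten Floer cohomology}, I--V, Geom. Topol. \textbf{14} (2010).

\bibitem{Wall1} C.~T.~C.~Wall, \emph{On the orthogonal groups of unimodular quadratic forms}, Math. Ann. \textbf{147} (1962), 328--338.

\bibitem{Wall2} C.~T.~C.~Wall, \emph{Diffeomorphisms of $4$-manifolds}, J. London Math. Soc. \textbf{39} (1964), 131--140.

\bibitem{Yasuhara} A.~Yasuhara, \emph{Connecting lemmas and representing homology classes of simply connected $4$-manifolds}, Tokyo J. Math. \textbf{19} (1996), 245--261.

\end{thebibliography}
\end{document}
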